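\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Length spaces of stability conditions]{Which spaces of stability conditions\\ are length spaces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\mor}[2]{\mathrm{Hom}(#1,#2)}
\newcommand{\stab}[1]{\mathrm{Stab}(#1)}

\begin{document}

\maketitle

\section{Introduction}

Bridgeland's metric measures the distance between two stability conditions by the largest change in the phases and masses of objects. Kikuta \cite{Kik} asked whether it is a length metric, that is, whether this distance is the infimum of the lengths of connecting paths. Fan \cite{Fan} showed that the answer is negative for the projective line. He suggested that the metric may behave better when all stability conditions are geometric, and asked in particular about varieties with finite Albanese morphism.

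We answer Kikuta's question for every triangulated category. An $n$-dimensional component of the space of stability conditions with the support property is a length space if and only if the category is an orthogonal direct sum of $n$ subcategories of rank one (Theorem \ref{main theorem}). It is then isometric to $\R^{2n}$ with the supremum norm. In particular, for a connected smooth projective variety of positive dimension no component is a length space, whatever the Albanese morphism.

Notation and standard facts are collected in \S\ref{preliminaries}. In \S\ref{monotone paths} we use Woolf's completeness theorem \cite{Woo} to show that in a length space there are many paths along which all phases increase and all masses decrease. We also treat the components of direct sums. Section \ref{pencils} shows that every other component contains an arc whose slicings cannot be avoided by any path of increasing phases between its ends. This is Proposition \ref{forced slicings}, the main step. In \S\ref{length spaces} we show that, after a suitable linear change of the central charges, the masses cannot all decrease along such a path. This proves the theorem.

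Section \ref{examples} contains the consequences for varieties and algebras, and a direct check for curves of positive genus. Fan also considers the quotient of the space of stability conditions by $\C$. The example of curves shows that the quotient behaves differently, and we do not determine when it is a length space.

\section{Stability conditions}
\label{preliminaries}

Throughout, $\cat{C}$ is an essentially small triangulated category and $v:K(\cat{C})\to\Lambda$ is a surjection onto a lattice of rank $n\geq 1$. We choose a norm on $\Lambda_\R=\Lambda\otimes\R$. The \emph{rank} of a subcategory is the dimension of the span in $\Lambda_\R$ of the classes of its objects.

For a stability condition $\sigma=(Z_\sigma,\cat{P}_\sigma)$ in the sense of \cite{Bri07} and an object $c\neq 0$, we write $\varphi^+_\sigma(c)$ and $\varphi_\sigma^-(c)$ for the largest and smallest phases of the Harder--Narasimhan factors $c_j$ of $c$, and $m_\sigma(c)=\sum_j|Z_\sigma(c_j)|$ for its mass. For an interval $I$, the subcategory $\cat{P}_\sigma(I)$ consists of the objects whose factors all have phases in $I$. An exact triangle $a\to c\to b\to a[1]$ satisfies
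\begin{equation}
\label{phase bounds}
\varphi^-_\sigma(c)\geq\min\{\varphi^-_\sigma(a),\varphi^-_\sigma(b)\},\qquad
\varphi^+_\sigma(c)\leq\max\{\varphi^+_\sigma(a),\varphi^+_\sigma(b)\}
\end{equation}
and, by \cite[Proposition 3.3]{Ike},
\begin{equation}
\label{mass bound}
m_\sigma(c)\leq m_\sigma(a)+m_\sigma(b).
\end{equation}

Let $\stab{\cat{C}}$ be the set of stability conditions whose central charge factors through $v$ and which have the \emph{support property}: there is a constant $C$ with $\|v(c)\|\leq C|Z_\sigma(c)|$ for every semistable $c$. Equivalently, $\|v(c)\|\leq Cm_\sigma(c)$ for every $c$. The masses of non-zero objects are then bounded away from zero, so each $\cat{P}_\sigma(\varphi)$ is an abelian category of finite length. Its simple objects are called \emph{stable}. The classes of the stable objects span $\Lambda_\R$.

Bridgeland's metric \cite[\S8]{Bri07} is
$$
d(\sigma,\tau)=\sup_{c\neq 0}\max\left\{|\varphi^-_\sigma(c)-\varphi^-_\tau(c)|,\ |\varphi^+_\sigma(c)-\varphi^+_\tau(c)|,\ \left|\log\frac{m_\sigma(c)}{m_\tau(c)}\right|\right\}.
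$$
Fix a connected component $\Sigma$ of $\stab{\cat{C}}$. The metric is finite on $\Sigma$, and the second form of the support property shows that a single constant $C$ serves on any bounded subset. We use three known results.
\begin{itemize}
\item The map $\Sigma\to\mor{\Lambda}{\C}$, $\sigma\mapsto Z_\sigma$, is a local homeomorphism, see \cite[Theorem 1.2]{Bri07} and \cite[Proposition B.4]{BM}. In other words $\Sigma$ is a full component.
\item A full component is complete in the metric $d$ \cite[\S3]{Woo}.
\item If $Z_\sigma=Z_\tau$ and $\sup_{c\neq0}|\varphi^\pm_\sigma(c)-\varphi^\pm_\tau(c)|<1$, then $\sigma=\tau$ \cite[Lemma 6.4]{Bri07}.
\end{itemize}

The universal cover of $GL_2^+\R$ acts continuously on $\Sigma$. An element composes central charges with a real linear map, relabels phases by an increasing bijection, and leaves Harder--Narasimhan filtrations unchanged. In particular we may translate all phases by a constant, or multiply all masses by some $\kappa>0$. The result of the latter operation on $\sigma$ is denoted $\kappa\sigma$.

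Semistability of an object is a closed condition, because $\varphi^\pm$ are continuous. The next lemma is also standard, compare \cite[\S9]{Bri08}. We include the proof since we need it for arbitrary classes.

\begin{lemma}
\label{openness}
The set of $\sigma\in\Sigma$ for which a given object $c$ is stable is open.
\end{lemma}
\begin{proof}
Let $c$ be $\sigma$-stable of phase $\varphi$. Consider the triangles $a\to c\to b\to a[1]$ in which $a$ and $b$ are non-zero objects of $\cat{P}_\sigma(\varphi-\frac14,\varphi+\frac14)$. We have $\cos(\pi/4)m_\sigma(a)\leq m_\sigma(c)$, so only finitely many classes $v(a)$ occur. By (\ref{phase bounds}), $\varphi^+_\sigma(a)\leq\varphi\leq\varphi^-_\sigma(b)$. Thus $\im(Z_\sigma(a)/Z_\sigma(c))\leq 0$. The inequality is strict, since otherwise $a$ and $b$ would both lie in $\cat{P}_\sigma(\varphi)$.

These finitely many strict inequalities hold for all $\tau$ near $\sigma$. Suppose that $d(\sigma,\tau)<1/8$ and that $c$ is not $\tau$-stable. A stable subobject $a$ of the first $\tau$-semistable factor of $c$ gives one of the above triangles, with $\im(Z_\tau(a)/Z_\tau(c))\geq 0$. So this cannot happen for $\tau$ near $\sigma$.
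\end{proof}

We write $\sigma\preceq\tau$ if $\varphi^+_\sigma(c)\leq\varphi^+_\tau(c)$ and $\varphi^-_\sigma(c)\leq\varphi^-_\tau(c)$ for every $c\neq0$. Orders of this kind are studied by Li \cite{Li}. The relation depends only on the slicings and is preserved by the group action. To verify it, it suffices to check that $\cat{P}_\sigma(\varphi)\subset\cat{P}_\tau[\varphi,\infty)$ for all $\varphi$. Indeed this gives the inequality for $\varphi^-$, and taking right orthogonals in $\cat{P}_\sigma(\varphi,\infty)\subset\cat{P}_\tau(\varphi,\infty)$ gives the one for $\varphi^+$.

\section{Monotone paths and split components}
\label{monotone paths}

An inequality between mass functions, such as $m_\tau\leq m_\sigma$, is understood to hold for every object. A continuous path $s\mapsto\rho_s$ in $\Sigma$ is \emph{increasing} if $\rho_s\preceq\rho_{s'}$ whenever $s\leq s'$. It is \emph{monotone} if in addition $m_{\rho_{s'}}\leq m_{\rho_s}$ whenever $s\leq s'$.

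\begin{lemma}
\label{monotone lemma}
Suppose that $\Sigma$ is a length space. If $\sigma,\tau\in\Sigma$ satisfy $\sigma\preceq\tau$ and $m_\tau\leq m_\sigma$, then there is a monotone path from $\sigma$ to $\tau$.
\end{lemma}
\begin{proof}
The space $\Sigma$ is complete and locally compact. By the Hopf--Rinow theorem \cite[Proposition I.3.7]{BH} any two of its points are joined by an isometrically embedded interval. Define
$$
\delta(\sigma,\tau)=\sup_{c\neq 0}\max\{\varphi^+_\sigma(c)-\varphi^+_\tau(c),\ \varphi^-_\sigma(c)-\varphi^-_\tau(c)\},\qquad
\mu(\sigma,\tau)=\sup_{c\neq0}\log\frac{m_\tau(c)}{m_\sigma(c)}.
$$
Both satisfy the triangle inequality, and $d(\sigma,\tau)$ is the maximum of $\delta(\sigma,\tau)$, $\delta(\tau,\sigma)$, $\mu(\sigma,\tau)$ and $\mu(\tau,\sigma)$. Let $\tau\langle x,y\rangle$ be obtained from $\tau$ by lowering all phases by $x$ and multiplying all masses by $e^y$. Applying this operation to the second argument adds $x$ to $\delta$ and $y$ to $\mu$. Applying it to the first subtracts them.

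By hypothesis $\delta_0=\delta(\sigma,\tau)$ and $\mu_0=\mu(\sigma,\tau)$ are non-positive. Choose $R>d(\sigma,\tau)$ and put $\tau'=\tau\langle R-\delta_0,R-\mu_0\rangle$. Then
$$
\delta(\sigma,\tau')=\mu(\sigma,\tau')=d(\sigma,\tau')=R.
$$
Let $\gamma:[0,R]\to\Sigma$ be an isometric embedding from $\sigma$ to $\tau'$. For $s\leq s'$ we have
$$
R\leq \delta(\gamma_0,\gamma_s)+\delta(\gamma_s,\gamma_{s'})+\delta(\gamma_{s'},\gamma_R)\leq s+\delta(\gamma_s,\gamma_{s'})+R-s'.
$$
Hence $\delta(\gamma_s,\gamma_{s'})=s'-s$, and the same holds for $\mu$. The path
$$
\rho_s=\gamma_s\langle -s+s\delta_0/R,\ -s+s\mu_0/R\rangle
$$
runs from $\sigma$ to $\tau$. It is monotone because $\delta(\rho_s,\rho_{s'})=(s'-s)\delta_0/R\leq0$ and $\mu(\rho_s,\rho_{s'})=(s'-s)\mu_0/R\leq 0$.
\end{proof}

We say that $\Sigma$ is \emph{split} if, for each $\sigma\in\Sigma$, the classes of the $\sigma$-stable objects lie on $n$ lines in $\Lambda_\R$.

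\begin{proposition}
\label{split proposition}
If $\Sigma$ is split then it is isometric to $\R^{2n}$ with the supremum norm, and $\cat{C}$ is an orthogonal direct sum of $n$ triangulated subcategories of rank one.
\end{proposition}
\begin{proof}
The $n$ lines are independent and each contains a stable class, because stable classes span. By Lemma \ref{openness} the set of lines is locally constant in $\sigma$, and so constant. Call the lines $\ell_1,\ldots,\ell_n$.

We claim that the stable objects do not depend on $\sigma$. Suppose that $c$, with class on $\ell_j$, is stable for a sequence of stability conditions converging to $\sigma$. Then $c$ is $\sigma$-semistable. The central charges of its stable factors lie on one ray, so independence of the lines forces all of their classes onto $\ell_j$. Near $\sigma$ these factors remain stable and have a common phase. So there is only one factor. The locus where $c$ is stable is therefore closed as well as open, which proves the claim.

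Fix $\sigma_0\in\Sigma$. For a stable object $c$ with class on $\ell_j$ put
$$
\zeta_j(\sigma)=\log\frac{m_\sigma(c)}{m_{\sigma_0}(c)}+i\pi\left(\varphi_\sigma(c)-\varphi_{\sigma_0}(c)\right).
$$
This is the continuous logarithm of $Z_\sigma(c)/Z_{\sigma_0}(c)$ which vanishes at $\sigma_0$. Hence it is independent of $c$, and $\zeta:\Sigma\to\C^n$ is a local homeomorphism. By (\ref{phase bounds}) and (\ref{mass bound}) the supremum defining $d$ may be taken over the stable objects, so that
$$
d(\sigma,\tau)=\max_j\max\left\{|\re(\zeta_j(\sigma)-\zeta_j(\tau))|,\ \pi^{-1}|\im(\zeta_j(\sigma)-\zeta_j(\tau))|\right\}.
$$
The image of $\zeta$ is open, and it is closed because $\Sigma$ is complete. This proves the first statement.

In particular we can translate the phases of the stable objects on each line independently. So there are no non-zero morphisms between stable objects whose classes lie on different lines. The triangulated subcategories generated by the stable objects on the various lines are thus mutually orthogonal, and together they generate $\cat{C}$.
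\end{proof}

\section{Extremal deformations}
\label{pencils}

In this section we assume that $\Sigma$ is not split. For $\sigma\in\Sigma$ let
$$
L_\sigma=\{U\in\mor{\Lambda}{\C}\ |\ U(a)/Z_\sigma(a)\in\R\ \text{for all $\sigma$-stable $a$}\}.
$$
This is a real vector space containing $Z_\sigma$. It consists of the directions in which the central charge can move while the slicing stays fixed. Indeed, if $U\in L_\sigma$ then the support property shows that $\eta\mapsto(Z_\sigma+\eta U,\cat{P}_\sigma)$ is a continuous path in $\Sigma$ for small real $\eta$. Let $k$ be the minimum of $\dim L_\sigma$ over $\Sigma$.

\begin{lemma}
\label{base point}
There is a stability condition $\sigma_0\in\Sigma$ with $\dim L_{\sigma_0}=k$, and there are $\sigma_0$-stable objects $c,c_1,\ldots,c_n$, such that $c$ has phase $0$, no $c_j$ has integer phase, and the classes $v(c_j)$ form a basis of $\Lambda_\R$.
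\end{lemma}
\begin{proof}
Call $\sigma$ generic if $Z_\sigma$ takes each linearly independent pair in $\Lambda$ to a real basis of $\C$. This excludes countably many proper real algebraic sets of central charges, so generic stability conditions are dense.

Since $\Sigma$ is not split, some $\sigma$ has stable objects $c,c_1,\ldots,c_n$ for which the $v(c_j)$ are a basis and $v(c)$ is proportional to none of them. By Lemma \ref{openness} we may take $\sigma$ generic. An element $U\in L_\sigma$ is determined by the $n$ real numbers $U(c_j)/Z_\sigma(c_j)$, and by genericity the condition $U(c)/Z_\sigma(c)\in\R$ is a non-trivial linear relation among them. Hence $k<n$.

Each $L_\sigma$ is cut out by the equations coming from finitely many stable objects, and these objects remain stable nearby. The locus where $\dim L_\sigma=k$ is therefore open, and contains a generic $\sigma_0$. If the $\sigma_0$-stable classes lay on $n$ lines we would have $\dim L_{\sigma_0}=n$. So $\sigma_0$ also has stable objects $c,c_1,\ldots,c_n$ as in the previous paragraph. Translate the phases so that $c$ has phase $0$. By genericity the phases of the $c_j$ are then not integers.
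\end{proof}

Fix such $\sigma_0$ and $c,c_1,\ldots,c_n$, and write $Z$ for the central charge of $\sigma_0$. The set
$$
\{U\in\mor{\Lambda}{\C}\ |\ \im(U(a)/Z(a))\geq0\ \text{for all $\sigma_0$-stable $a$}\}
$$
is a closed convex cone containing $iZ$, whose largest linear subspace is $L_{\sigma_0}$. Its quotient by $L_{\sigma_0}$ is a closed cone containing no line, and so is generated by its extremal rays. Since $\im(iZ(c)/Z(c))>0$, we can choose $W$ in the cone whose image spans an extremal ray and which satisfies $\im(W(c)/Z(c))>0$. Put
$$
M=L_{\sigma_0}\oplus\R W,\qquad Z_t=Z+tW,\qquad q(a)=\im\left(W(a)\overline{Z(a)}\right).
$$
We will use extremality in the following form. If $U\in\mor{\Lambda}{\C}$ and there is a constant $C$ such that
\begin{equation}
\label{extremal}
|\im(U(a)/Z(a))|\leq C\im(W(a)/Z(a))\quad\text{for all $\sigma_0$-stable $a$,}
\end{equation}
then $U\in M$. This holds because $CW+U$ and $CW-U$ lie in the cone and have sum $2CW$. Note also the identities
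\begin{equation}
\label{q identities}
\im\left(W(a)\overline{Z_t(a)}\right)=q(a),\qquad \im\left(Z_t(a)\overline{Z_s(a)}\right)=(t-s)q(a).
\end{equation}

For small $T>0$ the charges $Z_t$ with $|t|\leq T$ lift to a continuous path $\sigma_t$ through $\sigma_0$. We take $T$ so small that this path has diameter $<1/8$ and that $c$ is $\sigma_t$-stable for every $t$. A subscript $t$ on $\cat{P}$, $\varphi^\pm$, $m$ or $L$ will stand for $\sigma_t$.

The first part of the next lemma is proved by the usual argument that quadratic inequalities survive wall-crossing, compare \cite[Appendix A]{BMS}.

\begin{lemma}
\label{pencil lemma}
Let $s,t\in[-T,T]$, and let $a$ be $\sigma_s$-semistable of phase $\varphi$.
\begin{enumerate}
\item We have $q(a)\geq0$.
\item If $s\leq t$ then $\sigma_s\preceq\sigma_t$.
\item If $q(a)=0$ and $s\leq t$ then $a\in\cat{P}_t(\varphi)$.
\item If $a$ is $\sigma_s$-stable and $q(a)>0$, then $a\in\cat{P}_t(\varphi,\varphi+\frac18)$ for $t>s$ and $a\in\cat{P}_t(\varphi-\frac18,\varphi)$ for $t<s$.
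\end{enumerate}
\end{lemma}
\begin{proof}
By the support property there are $K,m>0$ such that $|W(b)|\leq K|Z_u(b)|$ and $|Z_u(b)|\geq m$ for all $u\in[-T,T]$ and all non-zero $\sigma_u$-semistable $b$. Suppose that $q(a)<0$. The number $\im(W(a)/Z_s(a))$ has the sign of $q(a)$, and it is a convex combination of the corresponding numbers for the stable factors of $a$. So some stable factor $b$ has $q(b)<0$.

Now move a parameter $u$ from $s$ towards $0$. While $b$ remains stable the quantity $e^{K|u|}|Z_u(b)|$ does not increase. At the first value of $u$ for which $b$ is not stable it is strictly semistable, and we replace it by a stable factor on which $q$ is negative. Each replacement reduces the quantity by at least $m$, so there are only finitely many. We arrive at a $\sigma_0$-stable object on which $q$ is negative, contrary to the choice of $W$. This proves (1).

For (2), let $a'\to a\to b\to a'[1]$ be the triangle in which $b$ is the last $\sigma_t$-semistable factor of $a$. Both $a'$ and $b$ are in $\cat{P}_s(\varphi-\frac14,\varphi+\frac14)$, so $b\in\cat{P}_s[\varphi,\varphi+\frac14)$ by (\ref{phase bounds}). If the $\sigma_t$-phase of $b$ were less than $\varphi$, then $\im(Z_t(b)\overline{Z_s(b)})$ would be negative. This contradicts the first part and the identities (\ref{q identities}). Hence $\cat{P}_s(\varphi)\subset\cat{P}_t[\varphi,\infty)$, as required.

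In the situation of (3) we now know that $a\in\cat{P}_t[\varphi,\varphi+\frac18)$, while $Z_t(a)$ is a real multiple of $e^{i\pi\varphi}$. So $a\in\cat{P}_t(\varphi)$. In the situation of (4) the object $a$ is $\sigma_t$-stable for $t$ near $s$, and its phase there is strictly increasing in $t$. The claim for the remaining $t$ follows from the second part.
\end{proof}

\begin{lemma}
\label{between}
If $\rho\in\Sigma$ and $\sigma_{-T}\preceq\rho\preceq\sigma_T$, then $Z_\rho\in M$.
\end{lemma}
\begin{proof}
Choose $C$ so that $m_\rho\leq Cm_T$ and $m_\rho\leq Cm_{-T}$. Let $a$ be $\sigma_0$-stable of phase $\varphi$, and write $h(z)=\im(e^{-i\pi\varphi}z)$. The $\sigma_T$-semistable factors $a_j$ of $a$ have phases $\varphi+\theta_j$ with $0\leq\theta_j<1/8$. By hypothesis $a_j\in\cat{P}_\rho(\varphi-\frac18,\varphi+\theta_j]$, and so
$$
h(Z_\rho(a_j))\leq m_\rho(a_j)\sin(\pi\theta_j)\leq C\,h(Z_T(a_j)).
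$$
Summing over $j$ gives $h(Z_\rho(a))\leq CT\,h(W(a))$.

Similarly, the $\sigma_{-T}$-semistable factors $b_j$ of $a$ have phases $\varphi-\theta'_j$ with $0\leq\theta'_j<1/8$, and they lie in $\cat{P}_\rho[\varphi-\theta_j',\varphi+\frac18)$. Thus $h(Z_\rho(b_j))\geq C\,h(Z_{-T}(b_j))$, and summing gives $h(Z_\rho(a))\geq -CT\,h(W(a))$. Therefore $Z_\rho$ satisfies (\ref{extremal}).
\end{proof}

\begin{proposition}
\label{forced slicings}
Let $-T\leq r<T$ and $\kappa>0$. Any increasing path from $\sigma_r$ to $\kappa\sigma_T$ contains, for each $t\in(r,T)$, a point with slicing $\cat{P}_t$. These points occur in the order of $t$.
\end{proposition}
\begin{proof}
We first show that $L_t$ is a hyperplane in $M$. If $U\in L_t$ then Lemma \ref{between} applies to $(Z_t+\eta U,\cat{P}_t)$ for all small $\eta$, so that $U\in M$. The space $L_t$ does not contain $W$, because $c$ is $\sigma_t$-stable and $q(c)>0$. Finally $\dim L_t\geq k=\dim M-1$ by the definition of $k$. Hence $M=L_t\oplus\R W$.

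By Lemma \ref{between} the central charges along the path lie in $M$. At its ends they are
$$
Z_t+(r-t)W\qquad\text{and}\qquad \kappa Z_t+\kappa(T-t)W,
$$
which lie on opposite sides of $L_t$. So some point $\rho$ of the path has $Z_\rho\in L_t$.

Both $\rho$ and $\sigma_t$ lie between $\sigma_{-T}$ and $\sigma_T$, so that $|\varphi^\pm_\rho-\varphi_t^\pm|<1/8$ on all objects. It follows that the real number $Z_\rho(a)/Z_t(a)$ is positive for each non-zero $\sigma_t$-semistable $a$. Thus $(Z_\rho,\cat{P}_t)$ is a stability condition, and it equals $\rho$ by \cite[Lemma 6.4]{Bri07}. The last statement holds because the $\sigma_t$-phase of $c$ is strictly increasing in $t$.
\end{proof}

\section{Length spaces of stability conditions}
\label{length spaces}

For the moment we retain the hypothesis and notation of \S\ref{pencils}. For $0<\epsilon<1$ let $g_\epsilon$ be a lift to the universal cover of the linear map $x+iy\mapsto\epsilon x+iy$. Let $m^\epsilon_\rho$ be the mass function of the stability condition obtained from $\rho$ by composing its central charge with this map. If $b$ has $\rho$-semistable factors $b_j$ then
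\begin{equation}
\label{squashed mass}
\begin{gathered}
m^\epsilon_\rho(b)=\sum_j|\epsilon\re Z_\rho(b_j)+i\im Z_\rho(b_j)|,\qquad \epsilon\, m_\rho(b)\leq m^\epsilon_\rho(b)\leq m_\rho(b),\\
\sum_j|\im Z_\rho(b_j)|\ \leq\ m^\epsilon_\rho(b)\ \leq\ \sum_j|\im Z_\rho(b_j)|+\epsilon\, m_\rho(b).
\end{gathered}
\end{equation}
For small $\epsilon$, then, an object is light while its phase is $0$ and becomes heavy again as its phase moves away. This is what will obstruct monotone paths.

Call $t\in(-T,T)$ a \emph{crossing time} if there is a $\sigma_t$-stable object $a$ of phase $0$ with $q(a)>0$. The object $c$ shows that $0$ is a crossing time.

\begin{lemma}
\label{no crossing}
Suppose that $r\in(-T,0)$ has a neighbourhood containing no crossing time. Then there is a constant $\kappa>0$, independent of $\epsilon$, such that $\kappa m^\epsilon_T\leq m^\epsilon_r$.
\end{lemma}
\begin{proof}
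Choose an interval $I=[r-\eta,r+\eta]\subset(-T,0)$ containing no crossing time. We claim that the heart $\cat{P}_t(0,1]$ is independent of $t\in I$. Let $s<t$ be in $I$ and let $0\neq a\in\cat{P}_s(0,1]$. Then $\varphi_t^-(a)>0$ because $\sigma_s\preceq\sigma_t$. Suppose that $\varphi^+_t(a)>1$, and let $u\in[s,t)$ be maximal with $\varphi_u^+(a)\leq1$. Since $u$ is not a crossing time, $q$ vanishes on the $\sigma_u$-stable factors of $a$ of phase $1$. By the third part of Lemma \ref{pencil lemma} they stay semistable of phase $1$ after time $u$. On the other factors $\varphi^+$ remains below $1$ for a short time. By (\ref{phase bounds}) this contradicts the maximality of $u$. Hence $\cat{P}_s(0,1]\subset\cat{P}_t(0,1]$, and nested hearts of bounded $t$-structures coincide.

Write $\cat{A}$ for this common heart. Both $\im Z_{r-\eta}$ and $\im Z_{r+\eta}$ are non-negative on it, so that $\eta|\im W|\leq\im Z_r$ on $\cat{A}$. Therefore there is a constant $C$ with $|\im Z_T|\leq C\im Z_r$ on $\cat{A}$.

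Let $a\in\cat{A}$. Since $a\in\cat{P}_T(0,\frac98)$, there is a triangle $a'\to a\to a''\to a'[1]$ with $a'\in\cat{P}_T(1,\frac98)$ and $a''\in\cat{P}_T(0,1]$. Here $a'\in\cat{P}_r(0,\infty)$ and $a''\in\cat{P}_r(-\infty,1]$, so both belong to $\cat{A}$ by (\ref{phase bounds}). Using (\ref{squashed mass}) we obtain
\begin{align*}
m^\epsilon_T(a)&\leq|\im Z_T(a')|+|\im Z_T(a'')|+\epsilon\, m_T(a)\\
&\leq C\im Z_r(a)+e^{1/8}\epsilon\, m_r(a)\ \leq\ (C+e^{1/8})\,m^\epsilon_r(a).
\end{align*}
The $\sigma_r$-semistable factors of an arbitrary object are shifts of objects of $\cat{A}$. The result follows by applying (\ref{mass bound}) to the mass function $m^\epsilon_T$.
\end{proof}

\begin{proposition}
\label{not length}
If $\Sigma$ is not split then it is not a length space.
\end{proposition}
\begin{proof}
Suppose that it is a length space. Let $r\in[-T,0)$ and $\kappa>0$ satisfy $\kappa m^\epsilon_T\leq m^\epsilon_r$. Apply Lemma \ref{monotone lemma} to the images of $\sigma_r$ and $\kappa\sigma_T$ under $g_\epsilon$, and then apply $g_\epsilon^{-1}$ to the resulting path. This gives an increasing path from $\sigma_r$ to $\kappa\sigma_T$ along which $m^\epsilon$ is non-increasing. By Proposition \ref{forced slicings} there are stability conditions $\rho(t)$ with slicing $\cat{P}_t$, for $t\in(r,T)$, such that
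\begin{equation}
\label{chain}
\kappa\,|\im Z_T(b)|\ \leq\ m^\epsilon_{\rho(t')}(b)\ \leq\ m^\epsilon_{\rho(t)}(b)\ \leq\ m_r(b)
\end{equation}
for all objects $b$ and all $t\leq t'$.

The central charge of $\rho(t)$ depends on $\epsilon$, but its slicing does not. Below, $O(\cdot)$ refers to $\epsilon\to0$ with the objects and times held fixed. By (\ref{squashed mass}),
\begin{align}
\label{off axis}
|Z_{\rho(t)}(b)|&=O\big(m^\epsilon_{\rho(t)}(b)\big)&&\text{if no $\sigma_t$-semistable factor of $b$ has integer phase,}\\
\label{on axis}
m^\epsilon_{\rho(t)}(b)&=\epsilon\,|Z_{\rho(t)}(b)|&&\text{if $b\in\cat{P}_t(0)$.}
\end{align}

Assume first that there are only finitely many crossing times in $(-T,0)$. By Lemma \ref{no crossing} we can choose $r$ and $\kappa$ independently of $\epsilon$. From (\ref{chain}) and (\ref{off axis}) we get $Z_{\rho(0)}(c_j)=O(1)$ for each $j$. As the $v(c_j)$ are a basis, $Z_{\rho(0)}(c)=O(1)$ too. Then (\ref{chain}) and (\ref{on axis}) give
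$$
\kappa\,|\im Z_T(c)|\leq m^\epsilon_{\rho(0)}(c)=O(\epsilon).
$$
This is absurd, since $\im Z_T(c)>0$.

Now assume that there are infinitely many crossing times in $(-T,0)$. In this case we take $r=-T$ and $\kappa=e^{-1/8}\epsilon$, as we may by (\ref{squashed mass}). Choose a strictly monotone sequence $t_j$ of crossing times, with corresponding objects $a_j$. The spans of the tails of the sequence $v(a_j)$ form a decreasing chain of subspaces, which is eventually equal to some $V\neq0$. We can therefore find finite sets of indices $J$ and $J'$ such that
\begin{itemize}
\item $t_j<t_l$ whenever $j\in J$ and $l\in J'$;
\item each of $\{v(a_j)\ |\ j\in J\}$ and $\{v(a_l)\ |\ l\in J'\}$ spans $V$.
\end{itemize}
By the last part of Lemma \ref{pencil lemma}, the estimate (\ref{off axis}) applies to each $a_j$ at every time other than $t_j$, and $\im Z_T(a_j)>0$.

Let $j\in J$. By (\ref{chain}) and (\ref{off axis}) we have $Z_{\rho(t_j)}(a_l)=O(1)$ for all $l\in J'$. These classes span $V$, so $Z_{\rho(t_j)}(a_j)=O(1)$. Hence $m^\epsilon_{\rho(t_j)}(a_j)=O(\epsilon)$ by (\ref{on axis}).

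Let $l\in J'$. Since $t_l>t_j$, the last estimate together with (\ref{chain}) and (\ref{off axis}) gives $Z_{\rho(t_l)}(a_j)=O(\epsilon)$ for all $j\in J$. These classes also span $V$, so $Z_{\rho(t_l)}(a_l)=O(\epsilon)$. Therefore
$$
e^{-1/8}\epsilon\,\im Z_T(a_l)\leq m^\epsilon_{\rho(t_l)}(a_l)=O(\epsilon^2),
$$
which is again absurd.
\end{proof}

\begin{theorem}
\label{main theorem}
Let $\cat{C}$ be an essentially small triangulated category, and let $\Sigma$ be a component of the space of stability conditions with the support property with respect to a lattice quotient $\Lambda$ of $K(\cat{C})$ of rank $n\geq1$. The following are equivalent:
\begin{enumerate}
\item $(\Sigma,d)$ is a length space;
\item $(\Sigma,d)$ is isometric to $\R^{2n}$ with the supremum norm;
\item $\cat{C}$ is an orthogonal direct sum of $n$ triangulated subcategories of rank one.
\end{enumerate}
\end{theorem}
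\begin{proof}
The first condition implies that $\Sigma$ is split, by Proposition \ref{not length}. So does the third, because a stable object is indecomposable and hence lies in one of the summands. If $\Sigma$ is split then the second and third conditions hold by Proposition \ref{split proposition}. Finally, a normed space is a length space.
\end{proof}

The third condition does not mention $\Sigma$. So either every component of $\stab{\cat{C}}$ is a length space or none is.

\begin{remark}
The relative weight of phases and masses in the definition of $d$ is a matter of convention, and changing it does not help. If the two kinds of term are multiplied by positive constants then the proof of Lemma \ref{monotone lemma} goes through with $\delta$ and $\mu$ rescaled. The theorem therefore holds for these metrics too.
\end{remark}

\section{Examples}
\label{examples}

\begin{corollary}
\label{varieties}
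If $\cat{C}$ is indecomposable and $n\geq2$ then no component of $\stab{\cat{C}}$ is a length space. In particular this applies to
\begin{enumerate}
\item the bounded derived category of a connected smooth complex projective variety of positive dimension, with $\Lambda$ its numerical Grothendieck group;
\item the bounded derived category of a connected finite-dimensional algebra with at least two simple modules, with $\Lambda$ its Grothendieck group.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement is immediate from Theorem \ref{main theorem}. The derived category of a connected variety is indecomposable \cite[Example 3.2]{Bri99}, and in positive dimension the structure sheaf and a skyscraper sheaf are numerically independent. For a connected algebra, the indecomposable projectives must all lie in the same summand of any orthogonal decomposition, and only the zero object is orthogonal to all of them.
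\end{proof}

The case of the projective line is Fan's theorem \cite{Fan}. The corollary also covers every variety with finite Albanese morphism, every K3 surface and every projective space.

For a smooth projective curve $X$ of genus $\geq1$ we can see the failure of Lemma \ref{monotone lemma} by hand. Here $\stab{X}$ is a single orbit of the universal cover of $GL_2^+\R$ \cite{Mac}, and there are semistable bundles of every rational slope. Let $\sigma_t$ have heart $\mathrm{Coh}(X)$ and central charge
$$
Z_t=-\deg+(i-t)\operatorname{rk}.
$$
Then $\sigma_0\preceq\sigma_T$ for $T>0$. A stability condition between these two has skyscraper sheaves of phase $1$, so its central charge is $\lambda(-\deg+(i\alpha-t)\operatorname{rk})$ for some $\lambda,\alpha>0$ and $t\in\R$. Comparing phases gives $\nu\leq(\nu+t)/\alpha\leq\nu+T$ for every rational slope $\nu$. So $\alpha=1$, and the stability condition is $\lambda\sigma_t$ with $0\leq t\leq T$.

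The charge $Z_{t+u}$ is obtained from $Z_t$ by a shear, whose operator norm is $\exp(\arsinh(u/2))$ for $u\geq 0$. Since the phases are dense, the inequality $\lambda'm_{t+u}\leq\lambda m_t$ holds exactly when
$$
\lambda'/\lambda\leq\exp(-\arsinh(u/2)).
$$
Thus $\sigma_0$ and $\kappa\sigma_T$ satisfy the hypotheses of Lemma \ref{monotone lemma} when $\kappa=\exp(-\arsinh(T/2))$. A monotone path between them would pass through a multiple of each $\sigma_{jT/N}$ for $0\leq j\leq N$, which would force $\kappa\leq\exp(-N\arsinh(T/2N))$. Letting $N\to\infty$ gives $\kappa\leq e^{-T/2}$, and this is false. So $\stab{X}$ is not a length space, even though its quotient by $\C$ is, up to scale, the hyperbolic plane \cite[\S4]{Woo}.

\end{document}
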